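# Deterministic Time-Inconsistent Control Problems and the Selection of Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic control problem with non-exponential discounting can have a continuum of stationary equilibria with different steady states. One proposed remedy is to keep only the limit of the finite-horizon equilibria. For nonlinear problems in continuous time, it has been open whether these exist on long horizons, whether they converge, and what the limit is. We answer these questions in any dimension, for analytic data and discount functions that are close to an exponential on a bounded time interval. This includes every shape of discounting when the agent is patient enough. Exactly one stationary equilibrium is holomorphic and close to the classical optimal feedback on a fixed complex domain. Finite-horizon equilibria exist for all horizons and converge to it exponentially. They are also the limits of the equilibria of multi-person games. For a class of concave models, vanishing noise selects the same strategy. In the Ramsey model we compute the selected steady state up to a second-order error, and we show that the closeness assumption cannot be dropped.

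**Keywords.** time-inconsistent control, equilibrium strategy, equilibrium selection, backward Volterra equation, turnpike, Ramsey model.

**AMS subject classifications.** 49L20, 49N70, 91B62, 35A10, 93E20.

## 1. Introduction

Let $\mathbb O\subseteq\mathbb R^n$ and $U\subseteq\mathbb R^l$ be open sets, and let $T\le\infty$. For an initial pair $(t,x)$, consider the state equation
$$\dot X(s)=b(X(s),u(s)),\qquad X(t)=x,\tag{1.1}$$
with controls in $U$, and the payoff
$$J(t,x;u(\cdot))=\int_t^T h(s-t)\,g(X(s),u(s))\,ds+h(T-t)\,\Gamma(X(T)).\tag{1.2}$$
The last term is absent if $T=\infty$. The *discount function* $h:[0,\infty)\to(0,1]$ is Lipschitz, with $h(0)=1$. The classical problem is the following.

**Problem (C).** Maximize (1.2) for $h(s)=e^{-\rho s}$, where $\rho\ge0$.

An optimal feedback for Problem (C) remains optimal as time passes. This fails for other discount functions, such as:

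(i) mixtures of two exponentials, $h(s)=ae^{-\rho_1s}+(1-a)e^{-\rho_2s}$;

(ii) hyperbolic functions, $h(s)=(1+as)^{-\gamma}$;

(iii) functions with a piecewise constant discount rate.

Optimization is then replaced by a game among successive decision makers.

**Problem (N).** Find an *equilibrium strategy*, that is, a feedback from which no decision maker gains, to first order, by deviating for a short time.

Ekeland and Lazrak [7] formulated Problem (N) and described existence and uniqueness in general as open. They announced a theorem of Ekeland and Nirenberg which gives a solution for analytic data and short horizons. For $T=\infty$ and $n=1$, Karp [13] and Ekeland–Lazrak [7] found that the equilibrium conditions only confine the steady state to an interval. For the Ramsey model with discounting (i), the center manifold theorem yields a local differentiable equilibrium for each point of this interval [8, 9]; see also [10]. Krusell and Smith [15] found a similar indeterminacy in discrete time.

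A selection principle is therefore needed. Renegotiation-proofness, proposed in [8], picks the highest steady state. Krusell, Kuruşçu and Smith [14] instead require the equilibrium to be a limit of finite-horizon equilibria. Karp [13] obtains the continuous-time equation as a formal limit of games with discrete stages, and a footnote in [8] suggests that such convergence should hold for nonlinear equilibria. This leads to the problem studied here.

**Problem (S).** Does Problem (N) have equilibria on arbitrarily long finite horizons? Are they limits of equilibria of games with finitely many players? Do they converge as the horizon grows, and to which stationary equilibrium?

To our knowledge, the available answers in continuous time concern models with linear strategies; see [1, 17, 25]. The closest result is a working paper of Judd [12]. It uses an implicit function theorem to obtain a locally unique smooth stationary equilibrium of a discrete-time one-sector model with weak quasi-hyperbolic discounting. The general stochastic theory [26, 24, 22] relies on nondegenerate noise. So does recent work on relaxed equilibria [23], policy iteration [11] and discrete approximation [5].

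We solve Problem (S) for analytic data when
$$\varepsilon(h):=\sup_{s\ge0}e^{-\alpha s}\,|h(s)-e^{-\rho s}|\tag{1.3}$$
is small. Here $\alpha>0$ is determined by Problem (C). Since $h\le1$, it suffices that $h$ be close to $e^{-\rho s}$ on a long bounded interval. One such regime is weak time inconsistency. Another is $\rho=0$ and $h(s)=h_1(\delta s)$, with $h_1$ an arbitrary discount function and $\delta$ small. This patience assumption is familiar from multi-sector turnpike theory [20]. Our results are as follows.

- There is a stationary analytic equilibrium $\Psi_h$ on any prescribed compact part of the classical basin of attraction. It is unique in a fixed holomorphic neighborhood of the classical feedback (Theorem 4.2).
- Near the classical optimal path, equilibria exist for all horizons and are limits of the unique equilibria of multi-person games. They converge exponentially to $\Psi_h$, which does not depend on the terminal payoff (Theorem 4.4).
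- For a class of concave models, small noise selects $\Psi_h$ as well (Theorem 5.1).
- In the Ramsey model the selected steady state is not the renegotiation-proof one (Corollary 6.1). If $\varepsilon(h)$ is not small, there may be no convergent differentiable equilibrium on a prescribed interval (Theorem 6.2).

The starting idea comes from Wang and Yong [22]. They describe the payoff by a backward Volterra equation with two time parameters, and read the strategy off the diagonal. The multi-person game of Pollak [18] and Yong [26] is then the same equation with the first parameter frozen on each subinterval. Reading off the strategy loses a derivative, which nondegenerate noise restores in [22].

We restore that derivative by passing to complex states. If the closed-loop flow pushes a complex domain strictly into itself, then integration along the flow gains a derivative, uniformly in the horizon. Three classical devices enter the proof: the weighted norms used by Nagumo and Walter [21] for the Cauchy–Kowalevski theorem, the use of holomorphy to obtain a contraction [6], and the quadratic behavior of policy iteration [19].

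Section 2 states the assumptions and Section 3 proves the main estimate. Section 4 treats existence and selection, Section 5 small noise, and Section 6 the Ramsey model. Section 7 lists what remains open.

## 2. Preliminaries

The letter $K$ denotes constants that may change between occurrences. Except in Theorem 6.2, they do not depend on $h$, the horizon or the partition. The symbols $D$ and $\nabla$ refer to the state variable, and $p\cdot p'$ is the bilinear product on $\mathbb C^n$. For a feedback $\Psi$ we write $b^\Psi=b(\cdot,\Psi)$ and $g^\Psi=g(\cdot,\Psi)$.

Since (1.1) is autonomous, a finite horizon will always end at $T=0$, so its length is $|t|$. The time set $\mathbb T$ is $(-\infty,0]$ if $T=0$, and $\mathbb R$ if $T=\infty$.

**(H1)** The maps $b,g$ are real analytic on $\mathbb O\times U$. There are an open set $\mathcal G\subseteq\mathbb O\times\mathbb R^n$ and a real analytic map $\psi:\mathcal G\to U$ such that $\psi(x,p)$ is the only maximizer of $g(x,\cdot)+p\cdot b(x,\cdot)$.

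Let $H(x,p)$ be the maximum, so that $H_p=b(x,\psi)$. The next two assumptions concern Problem (C) only.

**(H2)** There is a real analytic function $\bar V$ on an open set $\mathcal O\subseteq\mathbb O$ such that $(x,\nabla\bar V(x))\in\mathcal G$ and $H(x,\nabla\bar V)-\rho\bar V$ is constant. With $\bar\Psi=\psi(\cdot,\nabla\bar V)$, every trajectory of $b^{\bar\Psi}$ starting in $\mathcal O$ stays there and converges to a point $\bar x\in\mathcal O$. The matrix $Db^{\bar\Psi}(\bar x)$ is Hurwitz.

**(H3)** The Hamiltonian system
$$\dot x=H_p,\qquad \dot p=\rho p-H_x\tag{2.1}$$
has a solution $(x^0,p^0)$ in $\mathcal G$ on $(-\infty,0]$ such that $\Gamma$ is real analytic near $x^0(0)$ and $p^0(0)=\nabla\Gamma(x^0(0))$. Along it, the Riccati equation
$$\dot R+H_{xx}+H_{xp}R+RH_{px}+RH_{pp}R-\rho R=0,\qquad R(0)=D^2\Gamma(x^0(0)),$$
is solvable on $(-\infty,0]$. As $t\to-\infty$, $(x^0,p^0,R)\to(\bar x,\nabla\bar V(\bar x),D^2\bar V(\bar x))$.

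Assumption (H2) is the usual saddle-point property. For $\rho=0$ it holds near any critical point $(\bar x,\bar p)$ of $H$ with $H_{xx}<0<H_{pp}$, by the analytic stable manifold theorem (compare [16]). Assumption (H3) provides a nondegenerate path from the turnpike to the terminal condition. In the case just mentioned, it holds with a constant path for every analytic $\Gamma$ with $\nabla\Gamma(\bar x)=\bar p$ and $D^2\Gamma(\bar x)\le0$. Section 6 verifies both assumptions for the Ramsey model.

**Definition 2.1.** Let $\mathcal D\subseteq\mathbb T\times\mathbb O$ be relatively open. Let $\Psi:\mathcal D\to U$ be continuous and $C^1$ in $x$, with closed-loop trajectories $X_{t,s}(x)$ that stay in $\mathcal D$. It is an *equilibrium strategy* if
$$\limsup_{\delta\downarrow0}\frac{J(t,x;u\oplus_\delta\Psi)-J(t,x;\Psi)}{\delta}\le0\tag{2.2}$$
for all $(t,x)\in\mathcal D$ with $t<T$ and all $u\in U$. Here $u\oplus_\delta\Psi$ equals $u$ on $[t,t+\delta)$ and follows $\Psi$ afterwards. A strategy independent of $t$ is *stationary*.

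For $T=\infty$, the numerator of (2.2) means the integral of the difference of the running payoffs. It converges for the strategies constructed below, even if $h$ is not integrable.

**Definition 2.2.** Let $\Pi:t_0<\dots<t_N=0$ be a partition with mesh $\|\Pi\|$. Player $k$ controls the system on $[t_{k-1},t_k)$, must keep the state in $\mathcal D$, and gives weight $h(s-t_{k-1})$ to payoffs at time $s$. A *$\Pi$-equilibrium* is a feedback that is optimal for each player, from every initial pair in that player's interval, when the later players use it.

Both notions lead to one equation. For a weight $\omega(t,s)$, $s\ge t$, put
$$\Theta(t,\tau,x)=\int_\tau^T\omega(t,s)\,g^\Psi(s,X_{\tau,s}(x))\,ds+\omega(t,T)\,\Gamma(X_{\tau,T}(x)),$$
$$\mathcal V\Psi(t,x)=\nabla\Theta(t,t,x),\qquad \mathcal S\Psi(t,x)=\psi\big(x,\mathcal V\Psi(t,x)\big).\tag{2.3}$$
For $T=\infty$ we use only differences and derivatives of $\Theta$ in $x$, taken under the integral. The equation $\Psi=\mathcal S\Psi$ is the noiseless form of the equilibrium HJB equation of [22]. Problem (N) corresponds to $\omega^h(t,s)=h(s-t)$. The multi-person game corresponds to
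$$\omega^\Pi(t,s)=\frac{h(s-t_{k-1})}{h(t-t_{k-1})},\qquad t\in[t_{k-1},t_k),$$
with $\omega^\Pi=\omega^h$ for all other $t$. If $\operatorname{Lip}(h)\|\Pi\|\le\frac12$, then
$$|\omega^\Pi-\omega^h|\le4\operatorname{Lip}(h)\|\Pi\|.\tag{2.4}$$

## 3. Holomorphic Feedback Strategies

Throughout this section (H1) holds. Finite and infinite horizons are treated together.

**Definition 3.1.** A *reference system* consists of nonempty compact sets $\mathcal C_t\subset\mathbb R^n$, depending continuously on $t\in\mathbb T$, and a $C^1$ function $V^0(t,z)$. This function is defined for $z\in\mathbb C^n$ with $\operatorname{dist}(z,\mathcal C_t)<r_0$, is holomorphic in $z$, and is real for real $z$. We require the following.

**(R1)** The gradient $\nabla V^0$ is bounded, and the points $(x,\nabla V^0(t,x))$ with $x\in\mathcal C_t$ lie in one compact subset of $\mathcal G$. The function $\partial_tV^0+H(\cdot,\nabla V^0)-\rho V^0$ has zero gradient, and $V^0(0,\cdot)=\Gamma$ if $T=0$.

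**(R2)** Put $\Psi^0=\psi(\cdot,\nabla V^0)$ and $F^0=b^{\Psi^0}$. The flow $X^0_{t,s}$ of $F^0$ maps $\mathcal C_t$ into $\mathcal C_s$ for $s\ge t$. For some $M\ge1$ and $\lambda>0$,
$$|DX^0_{t,s}(x)|\le Me^{-3\lambda(s-t)},\qquad x\in\mathcal C_t.$$

Fix a reference system and put $\alpha=\lambda/2$. After decreasing $r_0$, we may assume that $b,g,\psi$ are holomorphic, with bounded derivatives, on a fixed neighborhood of all arguments that occur. By Cauchy's estimates, we may also assume that the $z$-derivatives of $V^0$ of orders one to four are bounded.

By Gronwall's inequality there is $r_1\in(0,1)$ such that, whenever $\operatorname{dist}(z,\mathcal C_t)<r_1$, the complex trajectory exists for all $s\ge t$ and
$$|DX^0_{t,s}(z)|\le Me^{-2\lambda(s-t)}.\tag{3.1}$$
Fix any $r\le r_1/2$. For such $z$ define
$$d(t,z)=r-\sup_{s\ge t}e^{\lambda(s-t)}\operatorname{dist}\big(X^0_{t,s}(z),\mathcal C_s\big),\qquad \Omega_t=\{z:d(t,z)>0\}.$$
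We call $(\Omega_t)$ the *tube of radius $r$*.

The function $d$ is continuous, and it is $M$-Lipschitz on each ball of radius $r_1$ centered in $\mathcal C_t$. Hence $\Omega_t$ contains the $(r/M)$-neighborhood of $\mathcal C_t$ and lies in its $r$-neighborhood. Moreover, $d(t,\cdot)\ge d(t,z)/2$ on the ball of radius $d(t,z)/(2M)$ about $z$. Cauchy's estimate therefore gives, for $\varphi$ holomorphic on $\Omega_t$,
$$|D\varphi|\le d^{-1/2}\ \text{ on }\Omega_t\quad\Longrightarrow\quad|D^2\varphi|\le Kd^{-3/2}\ \text{ on }\Omega_t.\tag{3.2}$$

Define
$$\|\varphi\|_t=\sup_{\Omega_t}\big(|\varphi|+d^{1/2}|D\varphi|\big),\qquad\|\Psi\|=\sup_{t\in\mathbb T}\|\Psi(t,\cdot)\|_t.$$
Let $\mathcal B_\eta$ be the complete metric space of Borel maps $\Psi(t,z)\in\mathbb C^l$, holomorphic in $z\in\Omega_t$, with $\|\Psi-\Psi^0\|\le\eta$.

**Lemma 3.2.** *There is $\eta_0>0$ with the following property. If $\Psi\in\mathcal B_{\eta_0}$ and $z\in\Omega_t$, then $X_{t,s}(z)\in\Omega_s$ for all $s\ge t$. With $d=d(t,z)$ and $d_s=d(s,X_{t,s}(z))$,*
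$$d_s\ge K^{-1}\min\{d+s-t,\,1\},\tag{3.3}$$
$$|DX_{t,s}(z)|+d^{1/2}|D^2X_{t,s}(z)|\le Ke^{-\lambda(s-t)},\tag{3.4}$$
$$|X_{t,s}(z)-X^0_{t,s}(z)|\le K\|\Psi-\Psi^0\|.\tag{3.5}$$

*Proof.* Put $\eta=\|\Psi-\Psi^0\|$ and $\Delta=b^\Psi-F^0$, so that $\|\Delta\|\le K\eta$. Write $X(s)=X_{t,s}(z)$. As long as $X$ stays in the tube, differentiation of $\tau\mapsto X^0_{\tau,s'}(X(\tau))$ gives
$$X^0_{s,s'}(X(s))-X^0_{t,s'}(z)=\int_t^sDX^0_{\tau,s'}(X(\tau))\,\Delta(\tau,X(\tau))\,d\tau,\qquad s'\ge s.$$
The choice $s'=s$ and (3.1) give (3.5). Using the identity for all $s'$ in the definition of $d_s$, we obtain
$$r-d_s\le e^{-\lambda(s-t)}(r-d)+K\eta\,\big(1-e^{-\lambda(s-t)}\big).$$
If $K\eta\le r/2$, the trajectory never leaves the tube and (3.3) holds. In particular,
$$\int_t^sd_\tau^{-1/2}d\tau\le K(1+s-t),\qquad\int_t^Te^{-\alpha(\tau-t)}d_\tau^{-3/2}d\tau\le Kd^{-1/2}.\tag{3.6}$$

By (3.5), the matrix $Db^\Psi(s,X(s))$ differs from $DF^0(s,X^0_{t,s}(z))$ by at most $K\eta\,d_s^{-1/2}$. Now (3.1), (3.6) and Gronwall's inequality give
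$$|DX_{t,s}|\le M\exp\{-2\lambda(s-t)+K\eta(1+s-t)\}\le Ke^{-\lambda(s-t)}$$
for small $\eta$. Finally,
$$D^2X_{t,s}=\int_t^sDX_{\tau,s}(X(\tau))\,D^2b^\Psi(\tau,X(\tau))\,[DX_{t,\tau},DX_{t,\tau}]\,d\tau.$$
Here $|D^2b^\Psi|\le Kd_\tau^{-3/2}$ by (3.2), so (3.6) completes the proof of (3.4). ∎

The next lemma is the gain of one derivative.

**Lemma 3.3.** *Let $\Psi\in\mathcal B_{\eta_0}$ and fix $t$. Let $\varphi(s,z)$ be Borel and holomorphic in $z\in\Omega_s$, with $|D\varphi(s,z)|\le e^{\alpha(s-t)}d(s,z)^{-1/2}$. Then, for $0\le j\le T-t$,*
$$\Big\|\int_{t+j}^T\nabla\big[\varphi(s,X_{t,s})\big]\,ds\Big\|_t\le Ke^{-\alpha j}.$$
*If $T=0$, then also $\|\nabla[\Gamma(X_{t,T})]\|_t\le Ke^{-\lambda(T-t)}$.*

*Proof.* By the chain rule, (3.2) and (3.4), the integrand is bounded by $Ke^{-\alpha(s-t)}d_s^{-1/2}$. Its derivative is bounded by
$$Ke^{-\alpha(s-t)}\big(d_s^{-3/2}+d_s^{-1/2}d^{-1/2}\big).$$
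Integrate, using (3.6) for $j<1$. For $j\ge1$, use that $d_s\ge K^{-1}$ when $s\ge t+1$. The last assertion follows from (3.4), since $D\Gamma$ and $D^2\Gamma$ are bounded. ∎

For a real Borel weight $\omega$, put
$$\gamma(t,s)=\omega(t,s)-e^{-\rho(s-t)},\qquad\varepsilon(\omega)=\sup_{s\ge t}e^{-\alpha(s-t)}|\gamma(t,s)|.$$

**Proposition 3.4.** *There is $\eta>0$ such that, whenever $\varepsilon(\omega)\le\eta^2$, the map $\mathcal S$ sends $\mathcal B_\eta$ into itself and*
$$\|\mathcal S\Psi(t)-\mathcal S\Psi'(t)\|_t\le\tfrac12\sup_{s\ge t}e^{-\alpha(s-t)/2}\,\|\Psi(s)-\Psi'(s)\|_s.\tag{3.7}$$
*Its unique fixed point $\Psi^\omega$ is real at real points. For any two such weights,*
$$\|\Psi^\omega-\Psi^0\|\le K\varepsilon(\omega),\qquad\|\Psi^\omega-\Psi^{\omega'}\|\le K\sup|\omega-\omega'|.\tag{3.8}$$

*Proof.* Let $3\eta\le\eta_0$. The constants below do not depend on $\eta$.

*Step 1: a quadratic bound.* For $\Psi\in\mathcal B_{3\eta}$, put
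$$\ell^\Psi=g^\Psi+\nabla V^0\cdot b^\Psi-H(\cdot,\nabla V^0).$$
The maximizer $\psi$ is interior. Its first-order condition extends holomorphically, so $\ell^\Psi$ vanishes to second order at $\Psi=\Psi^0$. Thus
$$|D\ell^\Psi|\le K\eta^2d^{-1/2},\qquad|Dg^\Psi|\le Kd^{-1/2}.$$
Differentiate $e^{-\rho(s-t)}V^0(s,X_{t,s}(z))$ in $s$, use (R1), integrate, and take the gradient in $z$. This gives
$$\begin{aligned}\mathcal V\Psi(t)-\nabla V^0(t)={}&\int_t^T\nabla\Big[\big(e^{-\rho(s-t)}\ell^\Psi+\gamma(t,s)g^\Psi\big)(s,X_{t,s})\Big]ds\\&+\gamma(t,T)\,\nabla[\Gamma(X_{t,T})].\end{aligned}\tag{3.9}$$
If $T=\infty$, the last term is absent, and the boundary term at infinity vanishes by (3.4).

By Lemma 3.3, the right side of (3.9) has norm at most $K\eta^2$. The part coming from times $s\ge t+j$ has norm at most $K\eta^2e^{-\alpha j}$. Hence, if $\Psi,\Psi'\in\mathcal B_{3\eta}$ agree on $[t,t+j)$, then
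$$\|\mathcal V\Psi(t)-\mathcal V\Psi'(t)\|_t\le K\eta^2e^{-\alpha j}.\tag{3.10}$$

*Step 2: the Schwarz lemma.* Suppose that $\Psi,\Psi'\in\mathcal B_\eta$ differ only on $[t+j,t+j+1)$, and that $\delta=\|\Psi'-\Psi\|>0$. Note that $\delta\le2\eta$. For complex $\zeta$ with $|\zeta|\le2\eta/\delta$, the map $\Psi_\zeta=\Psi+\zeta(\Psi'-\Psi)$ belongs to $\mathcal B_{3\eta}$.

At each $z$, the difference $\mathcal V\Psi_\zeta(t,z)-\mathcal V\Psi(t,z)$ and its $z$-derivative are holomorphic in $\zeta$ and vanish at $\zeta=0$. The Schwarz lemma and (3.10) give
$$\|\mathcal V\Psi'(t)-\mathcal V\Psi(t)\|_t\le K\eta\,e^{-\alpha j}\delta.$$
For arbitrary $\Psi,\Psi'\in\mathcal B_\eta$, change $\Psi$ into $\Psi'$ on one unit interval after another. All intermediate maps lie in $\mathcal B_\eta$, and the process converges by (3.10). Summing over $j$ gives
$$\|\mathcal V\Psi'(t)-\mathcal V\Psi(t)\|_t\le K\eta\,\sup_{s\ge t}e^{-\alpha(s-t)/2}\|\Psi'(s)-\Psi(s)\|_s.$$

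*Step 3: conclusion.* By the chain rule, $P\mapsto\psi(\cdot,P)$ is Lipschitz for $\|\cdot\|_t$ near $\nabla V^0(t)$, uniformly in $t$. For small $\eta$, Steps 1 and 2 therefore give $\mathcal S\mathcal B_\eta\subseteq\mathcal B_\eta$ and (3.7). The iterates starting from $\Psi^0$ are real at real points, and so is their limit.

Since $\ell^{\Psi^0}=0$, (3.9) gives $\|\mathcal S\Psi^0-\Psi^0\|\le K\varepsilon(\omega)$. By Lemma 3.3, replacing $\omega$ by $\omega'$ changes $\mathcal S\Psi$ by at most $K\sup|\omega-\omega'|$. These two bounds and the contraction property give (3.8). ∎

## 4. Equilibrium Strategies and Their Selection

For a tube, let $\mathcal D=\{(t,x):x\in\Omega_t\cap\mathbb R^n\}$. We first check that the fixed points are equilibria.

**Lemma 4.1.** *Suppose that the weights below satisfy the hypothesis of Proposition 3.4.*

*(a) Let $\omega=\omega^h$. A continuous $\Psi\in\mathcal B_\eta$ that is real at real points is an equilibrium strategy on $\mathcal D$ if and only if $\Psi=\mathcal S\Psi$ on $\mathcal D$. The fixed point is continuous, and hence is an equilibrium strategy.*

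*(b) The fixed point for $\omega^\Pi$ is a $\Pi$-equilibrium on $\mathcal D$. Every $\Pi$-equilibrium generates the same trajectories and controls.*

*Proof.* (a) For any $\Psi\in\mathcal B_\eta$, Lemma 3.2 and dominated convergence show that $\nabla\Theta(t,\tau,x)$ is continuous. Thus the fixed point is continuous.

The two states compared in (2.2) differ at time $t+\delta$ by $\delta[b(x,u)-b^\Psi(t,x)]+o(\delta)$. From then on, both payoffs are given by $\Theta(t,t+\delta,\cdot)$. The quotient in (2.2) therefore tends to
$$\big[g(x,u)+\mathcal V\Psi\cdot b(x,u)\big]-\big[g^\Psi+\mathcal V\Psi\cdot b^\Psi\big].$$
By (H1), this is nonpositive for every $u$ exactly when $\Psi=\mathcal S\Psi$.

(b) Let $\Theta^k(t,x)$ be the payoff of Player $k$ from $(t,x)$ under the fixed point $\Psi$. On $[t_{k-1},t_k)$ we have $\nabla\Theta^k=h(t-t_{k-1})\mathcal V\Psi$. Hence $\Psi$ is continuous there, $\Theta^k$ is $C^1$, and
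$$\partial_t\Theta^k+\max_{u\in U}\big[h(t-t_{k-1})g(x,u)+\nabla\Theta^k\cdot b(x,u)\big]=0.$$
The only maximizer is $\Psi(t,x)$. Differentiating $\Theta^k$ along any admissible trajectory shows that $\Psi$ is the only best reply of Player $k$ when the later players use $\Psi$. Backward induction on $k$ proves (b). ∎

**Theorem 4.2.** *Let (H1)–(H2) hold, and let $\mathcal C\subset\mathcal O$ be compact. There are a connected complex neighborhood $\Omega$ of $\mathcal C\cup\{\bar x\}$ and constants $\alpha,\varepsilon_0,\eta_*,K>0$ such that the following holds for $T=\infty$ whenever $\varepsilon(h)\le\varepsilon_0$.*

*(a) There is a stationary equilibrium strategy $\Psi_h$ on $\Omega\cap\mathbb R^n$. It is holomorphic on $\Omega$, and $|\Psi_h-\bar\Psi|\le K\varepsilon(h)$ there.*

*(b) All its trajectories converge exponentially to one steady state $x_h$, and $|x_h-\bar x|\le K\varepsilon(h)$.*

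*(c) No other stationary equilibrium on $\Omega\cap\mathbb R^n$ extends holomorphically to $\Omega$ with $|\Psi-\bar\Psi|\le\eta_*$.*

*Proof.* Enlarge $\mathcal C$ by its forward orbit under $b^{\bar\Psi}$ and by $\bar x$. The result is a compact invariant set in the basin of a linearly stable point. So $\mathcal C_t=\mathcal C$ and $V^0=\bar V$ form a reference system. Its tube is a fixed set $\Omega$. This set is connected, because the reference flow carries each of its points to $\bar x$ within $\Omega$.

Time translations preserve the fixed point equation, so the fixed point $\Psi_h$ is stationary. Lemma 4.1 and (3.8) give (a).

By (3.4), the velocity $DX_{0,s}(z)\,b^{\Psi_h}(z)$ decays exponentially. Hence every trajectory converges exponentially. The limit is locally constant in $z$, again by (3.4), and so it is constant. Estimate (3.5) completes (b).

For (c), use the tube $\Omega'$ of radius $r/2$. If $\eta_*$ and $\varepsilon_0$ are small, Cauchy's estimate puts both $\Psi$ and $\Psi_h$ in the ball of Proposition 3.4 for $\Omega'$. By Lemma 4.1 and the identity theorem, both are fixed points on $\Omega'$. They therefore agree on $\Omega'$, and hence on $\Omega$. ∎

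The same restriction argument shows that, for small $\varepsilon(h)$, the strategies obtained from two choices of $\mathcal C$ agree near $\bar x$. For finite horizons we need a time-dependent reference system.

**Lemma 4.3.** *Under (H1)–(H3), there is a reference system with $T=0$ and $\mathcal C_t=\{x^0(t)\}$. As $t\to-\infty$, $\nabla V^0(t,\cdot)\to\nabla\bar V$ uniformly on a complex neighborhood of $\bar x$.*

*Proof.* Put $A(s)=H_{px}+H_{pp}R(s)$ along $(x^0,p^0)$. It converges to a Hurwitz matrix as $s\to-\infty$. So $\dot\xi=A\xi$ is uniformly exponentially stable on $(-\infty,0]$.

We solve (2.1) on $[t,0]$ with $x(t)=z$ and $p(0)=\nabla\Gamma(x(0))$. Substituting $x=x^0+\xi$ and $p=p^0+R\xi+\zeta$ gives
$$\dot\xi=A\xi+H_{pp}\zeta+O_2,\qquad\dot\zeta=(\rho I-A^\top)\zeta+O_2,$$
$$\xi(t)=z-x^0(t),\qquad\zeta(0)=O_2.$$
Here $O_2$ denotes holomorphic terms that are uniformly of second order in $(\xi,\zeta)$.

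Solve the second equation backward from $0$, insert the result in the first, and solve that forward from $t$. Both linear equations are exponentially stable in the direction used. We thus obtain a contraction on a small ball of $C([t,0];\mathbb C^{2n})$, with constants independent of $t$. For $|z-x^0(t)|<r_0$ there is a unique small solution, holomorphic in $z$. It satisfies $|\xi|\le K|z-x^0(t)|$ and $|\zeta|\le K|z-x^0(t)|^2$.

Set $P(t,z)=p(t)$. After decreasing $r_0$, uniqueness gives $p(s)=P(s,x(s))$, so the flow of (2.1) transports the graphs of $P$. That flow multiplies the symplectic form by a scalar, and $P(0,\cdot)=\nabla\Gamma$. Hence $P=\nabla V^0$ for some $V^0$ with $V^0(0,\cdot)=\Gamma$. Invariance of the graphs is the equation in (R1). Since $DP(t,x^0(t))=R(t)$, (R2) also holds.

Finally, fix $z$ near $\bar x$ and let $t\to-\infty$. Every limit of the time-shifted solutions solves (2.1) on $[0,\infty)$, starts at $x=z$, and stays near $(\bar x,\nabla\bar V(\bar x))$. The same contraction argument shows that there is only one such solution, namely the one with $p=\nabla\bar V(x)$. Thus $P(t,z)\to\nabla\bar V(z)$. Montel's theorem makes the convergence locally uniform. ∎

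We can now answer Problem (S).

**Theorem 4.4.** *Let (H1)–(H3) hold and let $T=0$. There are a relatively open set $\mathcal D$ containing the graph of $x^0$, a neighborhood $\mathcal N$ of $\bar x$, and constants $t_*<0$ and $\alpha,\varepsilon_0,K>0$ such that $(-\infty,t_*]\times\mathcal N\subset\mathcal D$ and the following holds whenever $\varepsilon(h)\le\varepsilon_0$.*

*(a) Problem (N) has an equilibrium strategy $\Psi^*$ on $\mathcal D$. It is analytic in $x$ and is defined for all $t\le0$.*

*(b) If $\operatorname{Lip}(h)\|\Pi\|\le\varepsilon_0$, there is a $\Pi$-equilibrium $\Psi^\Pi$ on $\mathcal D$, unique in the sense of Lemma 4.1, and*
$$|\Psi^\Pi-\Psi^*|\le K\operatorname{Lip}(h)\|\Pi\|.$$

*(c) With $\Psi_h$ from Theorem 4.2,*
$$|\Psi^*(t,x)-\Psi_h(x)|\le Ke^{-\alpha|t|/2},\qquad t\le t_*,\ x\in\mathcal N.$$

*In particular, $\Psi^\Pi\to\Psi_h$ on $\mathcal N$ as the horizon tends to infinity and the mesh tends to zero, at any relative speed.*

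*Proof.* Use the tube $(\Omega_t)$ of Lemma 4.3. Parts (a) and (b) follow from Proposition 3.4, Lemma 4.1 and (2.4).

For (c), take a stationary tube $\Omega'$ for $\mathcal C=\{\bar x\}$, and mark the associated objects by primes. Since $\lambda$ may be decreased in (R2), we use the same $\lambda$ for both reference systems. Choose $\Omega'$ small and $t_*$ negative enough that a fixed neighborhood of $\Omega'$ lies in $\{d(t,\cdot)\ge r/2\}$ for $t\le t_*$. By Lemma 4.3 and (3.8), after decreasing $t_*$ and $\varepsilon_0$,
$$\|\Psi^*(t)-\bar\Psi\|'\le\eta',\qquad t\le t_*.$$

On $\Omega'$ define $\widehat\Psi(t)=\Psi^*(t)$ for $t\le t_*$, and $\widehat\Psi(t)=\Psi_h$ for $t>t_*$. Then $\widehat\Psi\in\mathcal B'_{\eta'}$. For $t\le t_*$, the expressions $\mathcal V\Psi^*(t)$ and $\mathcal V'\widehat\Psi(t)$ differ only by their contributions from times after $t_*$. By Lemma 3.3, each of these has norm at most $Ke^{\alpha t}$. Hence
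$$\|\widehat\Psi(t)-\mathcal S'\widehat\Psi(t)\|'\le Ke^{\alpha t},\qquad t\le t_*.$$

Put $w(t)=\|\widehat\Psi(t)-\Psi_h\|'$, which vanishes for $t>t_*$. Since $\Psi_h=\mathcal S'\Psi_h$, (3.7) gives
$$w(t)\le\tfrac12\sup_{s\ge t}e^{-\alpha(s-t)/2}w(s)+Ke^{\alpha t},\qquad t\le t_*.$$
The finite number $m(t)=\sup_{s\ge t}e^{-\alpha s/2}w(s)$ therefore satisfies $m(t)\le\frac12m(t)+K$. This proves (c), with $\mathcal N=\Omega'\cap\mathbb R^n$. ∎

The constants and the set $\mathcal D$ depend on $\Gamma$, but the limit $\Psi_h$ does not.

## 5. Small Noise

Noise spreads the state over the whole space, so this section needs global hypotheses. We consider a model of investment with adjustment costs:
$$dX=(AX+u)\,ds+\sigma\,dW,\qquad g(x,u)=q(x)-\tfrac12|u|^2.$$
Here $U=\mathbb R^n$, $W$ is an $n$-dimensional Brownian motion, and $\psi(x,p)=p$. Fix any $\rho\ge0$.

**(H4)** We have $A+A^\top\le-6\lambda I$ for some $\lambda>0$. The functions $q$ and $\Gamma$ are concave on $\mathbb R^n$. They extend holomorphically, with bounded gradients, to a set $\{|\operatorname{Im}z|<r_0\}$.

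The choice $\Gamma=0$ is allowed. The equilibrium HJB equation of [22] for $\Theta(t,s,x)$, $t\le s\le0$, becomes
$$\begin{aligned}&\Theta_s+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\Theta)+(Ax+\Psi)\cdot\nabla\Theta+h(s-t)g(x,\Psi)=0,\\&\Theta(t,0,x)=h(-t)\Gamma(x),\qquad\Psi(s,x)=\nabla\Theta(s,s,x).\end{aligned}\tag{5.1}$$

**Theorem 5.1.** *Let (H4) hold and put $\alpha=\lambda/2$. There are $\varepsilon_0,K>0$ such that the following holds if $\sigma$ is invertible and $\varepsilon(h)+|\sigma|^2\le\varepsilon_0$. The noiseless stationary equilibrium $\Psi_h$ exists and is analytic on all of $\mathbb R^n$. Equation (5.1) has exactly one classical solution with bounded gradient, and its strategy satisfies*
$$|\Psi^\sigma(t,x)-\Psi_h(x)|\le K\big(|\sigma|^2+e^{-\alpha|t|/2}\big),\qquad t\le0,\ x\in\mathbb R^n.$$

*Proof. Step 1: the reference functions.* Let $V^0(t,x)$ be the value function of the noiseless Problem (C), which is strictly concave in the control. Along every optimal path,
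$$\dot p=(\rho I-A^\top)p-\nabla q,\qquad-\dot R=D^2q+A^\top R+RA+R^2-\rho R.$$
These equations give $|p|\le K$ and $-KI\le R\le0$. So there are no conjugate points, $\nabla V^0$ is bounded, and $-KI\le D^2V^0\le0$. The symmetric part of $DF^0=A+D^2V^0$ is at most $-3\lambda I$.

The contraction argument of Lemma 4.3 applies along every optimal path with the same constants. It extends $\nabla V^0$ holomorphically and boundedly to a set $\{|\operatorname{Im}z|<r_1\}$.

For $\tau>0$, put $w(t,\cdot)=\nabla V^0(t,\cdot)-\nabla V^0(t-\tau,\cdot)$. Along the flow of $F^0$,
$$\dot w=\big(\rho I-A^\top-D^2V^0(t-\tau,\cdot)\big)w.$$
Hence $|w(t,x)|\le Ke^{3\lambda t}$ for real $x$. Thus $\nabla V^0(t,\cdot)$ converges uniformly on $\mathbb R^n$ to a gradient $\nabla\bar V$, and $\bar V$ satisfies (H2) with $\mathcal O=\mathbb R^n$. Montel's theorem, applied to real translates, gives uniform convergence on every thinner complex neighborhood of $\mathbb R^n$.

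*Step 2: the fixed point.* For either reference function, take $d=r-|\operatorname{Im}z|$. Choose $r$ so small that the Hermitian part of $DF^0$ is at most $-2\lambda I$ on the tube. The noise is real and additive. So, for $\Psi\in\mathcal B_\eta$ and every Brownian path,
$$\frac d{ds}|\operatorname{Im}X|\le-2\lambda|\operatorname{Im}X|+K\eta,\qquad\frac d{ds}|DX|\le\big(-2\lambda+K\eta\,d_s^{-1/2}\big)|DX|.$$
Consequently (3.3), (3.4) and Lemma 3.3 hold path by path, with deterministic constants.

Define $\mathcal V_\sigma$ by taking expectations in (2.3). Itô's formula gives (3.9) in expectation, with $\frac12\operatorname{tr}(\sigma\sigma^\top D^2V^0)$ added to $\ell^\Psi$. The gradient of this term is $O(|\sigma|^2)$. Hence the proof of Proposition 3.4 applies with $\varepsilon(h)+|\sigma|^2$ in place of $\varepsilon(\omega)$.

For $T=0$ we obtain a fixed point $\Psi^\sigma$, whose payoff field solves (5.1) by the Feynman–Kac formula. For $\sigma=0$ we obtain $\Psi^*$ when $T=0$, and $\Psi_h$ when $T=\infty$. The proof of Theorem 4.4(c), with tubes of radii $r$ and $r/2$, gives $|\Psi^*-\Psi_h|\le Ke^{-\alpha|t|/2}$.

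*Step 3: the limit $\sigma\to0$.* Let $\Theta^*$ be the noiseless payoff field of $\Psi^*$. Its gradient is bounded on the tube of radius $r$, by Lemma 3.3. So $D^3\Theta^*$ is bounded on the tube of radius $r/2$. On the latter tube, Itô's formula along the noisy flow of $\Psi^*$ gives
$$\mathcal V_\sigma\Psi^*(t)-\mathcal V_0\Psi^*(t)=\tfrac12\,\mathbb E\int_t^0\nabla\big[\operatorname{tr}(\sigma\sigma^\top D^2\Theta^*)(t,s,X_{t,s})\big]\,ds.$$
This has norm at most $K|\sigma|^2$ by Lemma 3.3. The contraction property gives $\|\Psi^\sigma-\Psi^*\|\le K|\sigma|^2$.

*Step 4: uniqueness.* The Ornstein–Uhlenbeck semigroup of $dX=AX\,ds+\sigma\,dW$ satisfies $\|\nabla\mathcal P_\tau\varphi\|_\infty\le C\tau^{-1/2}\|\varphi\|_\infty$, where $C$ depends on $\sigma$. For two solutions with bounded gradients, put
$$\delta(s)=\sup_{t\le s,\;x}|\nabla\Theta_1-\nabla\Theta_2|(t,s,x).$$
Duhamel's formula gives $\delta(s)\le C'\int_s^0(\tau-s)^{-1/2}\delta(\tau)\,d\tau$. Hence $\delta=0$, and the solutions coincide. ∎

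## 6. The Ramsey Model

Let $n=1$, and denote the control by $c>0$. Take $b=f(x)-c$ and $g=g(c)$. Assume that $f,g$ are real analytic on $(0,\infty)$ and that
$$f(0+)=0,\quad f''<0,\quad g'>0>g'',\quad g'(0+)=\infty,\quad g'(\infty)=0.$$
Suppose that $f'(\bar x)=\rho$ for some $\bar x>0$.

Then (H1) holds. The classical saddle path [3] is an analytic graph over $(0,\infty)$, so (H2) holds with $\mathcal O=(0,\infty)$. Its rate of convergence $\bar\kappa>0$ solves
$$\bar\kappa(\bar\kappa+\rho)=\frac{g'(f(\bar x))\,f''(\bar x)}{g''(f(\bar x))}.$$

Put $\hat h(\kappa)=\int_0^\infty e^{-\kappa s}h(s)\,ds$ and $\phi(\kappa)=1/\hat h(\kappa)-\kappa$. Suppose a stationary equilibrium $\Psi$ converges to $x_*$ at the rate $\kappa=\Psi'(x_*)-f'(x_*)$. Its payoff $V$ satisfies $V'=g'(\Psi)$, while differentiation at $x_*$ gives $V'=\hat h(\kappa)g'(\Psi)\Psi'$. Hence
$$f'(x_*)=\phi(\kappa).\tag{6.1}$$
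This is the necessary condition behind the interval of [7, 13]. It leaves $\kappa$ undetermined.

**Corollary 6.1.** *Theorem 4.2 applies on every compact interval of $(0,\infty)$. Theorem 4.4 applies to every real analytic $\Gamma$ on $(0,\infty)$ with $\Gamma'>0\ge\Gamma''$ and $\Gamma'(0+)=\infty$. The selected steady state satisfies*
$$f'(x_h)=\frac1{\hat h(\bar\kappa)}-\bar\kappa+O\big(\varepsilon(h)^2\big).$$

*Proof.* We check (H3). Here (2.1) reads $\dot x=f(x)-(g')^{-1}(p)$ and $\dot p=p(\rho-f'(x))$. Along one branch of its unstable manifold, $x$ and $p$ decrease and $x$ reaches zero. Along the other, both increase and $p\to\infty$. The unstable manifold therefore meets the graph of $\Gamma'$, which gives $(x^0,p^0)$.

Since $H_{xx}<0<H_{pp}$, the scalar Riccati solution stays nonpositive and bounded in backward time. It converges to the negative root of the limiting quadratic, which is $\bar V''(\bar x)$. So (H3) holds.

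By Theorem 4.2 and Cauchy's estimate, the rate of $\Psi_h$ is $\kappa_h=\bar\kappa+O(\varepsilon(h))$. Since $\bar\kappa>\alpha$, (1.3) shows that $\phi-\rho=O(\varepsilon(h))$ on a complex disc about $\bar\kappa$. Hence $\phi'=O(\varepsilon(h))$ near $\bar\kappa$, and (6.1) gives the formula. ∎

Now let $h$ be the mixture (i), with $0<a<1$ and $0<\rho_1<\rho_2$. Put
$$\rho_0=a\rho_1+(1-a)\rho_2,\qquad\mu=\rho_1+\rho_2-\rho_0,\qquad\bar\rho=\rho_1\rho_2/\mu,\qquad m=\rho_0-\bar\rho>0.$$
Then
$$\phi(\kappa)=\frac{\mu\bar\rho+\kappa\rho_0}{\mu+\kappa}.$$
The interval of Ekeland and Lazrak is $\{\bar\rho<f'<\rho_0\}$, and renegotiation-proofness points to the end $f'=\bar\rho$. The selected value $f'(x_h)$ lies at the fraction $\kappa_h/(\mu+\kappa_h)$ of the way to the other end. Thus the two criteria disagree. For a patient agent, $\mu$ is small and the selected steady state is near the end with the lowest capital.

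Our last result shows that smallness of $\varepsilon(h)$ cannot be removed from Theorem 4.2. Related failures of continuity, in models with an asset limit or a truncated state space, appear in [2, 4]. Here the technology is analytic and there is no such constraint.

**Theorem 6.2.** *Let $h$ be any mixture as above, and let $g=\ln$. There are $L>1$ and a real analytic $f$, with $f(0+)=0$, $f''<0$, $f'(0+)=\infty$ and $f'(\infty)=0$, that have the following property. On no interval containing $L$ is there a $C^1$ stationary equilibrium whose trajectories all converge to one steady state in that interval.*

*Proof.* Constants in this proof depend only on $h$. We will take $\theta>0$ small and $L$ large. Put $\tilde\rho=(1-\frac32\theta)\bar\rho$, and define $f$ by $f(0)=0$ and
$$f'(x)=\tilde\rho\,x^{-\gamma}+\frac{2(\rho_0-\tilde\rho)}{1+x^N}.$$
For small $\gamma\in(0,\frac12]$ and large $N$, we have $f'(1)=\rho_0$, $\rho_0\le f(1)\le4\rho_0$, and
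$$(1-2\theta)\bar\rho\le f'\le(1-\theta)\bar\rho\qquad\text{on }[1+\theta^5,L].$$

Suppose that $\Psi$ is an equilibrium as in the statement, with steady state $x_*$. Let $V_i$ be its payoff with discount $e^{-\rho_is}$, and let $V=aV_1+(1-a)V_2$. Each $V_i$ is differentiable away from $x_*$, because $\dot V_i=\rho_iV_i-\ln\Psi$ along trajectories. It is differentiable at $x_*$ by dominated convergence, since $|X_{0,s}(x)-x_*|\le|x-x_*|$. Expanding (2.2) gives $V'=1/\Psi$, and (6.1) holds with $\kappa\ge0$. Therefore $1<x_*<1+\theta^5$.

*Step 1: a planar system.* On $(x_*,L]$ put
$$\beta=1-f/\Psi\in(0,1),\qquad E=\ln f-\bar\rho V,\qquad Q=a\rho_1V_1+(1-a)\rho_2V_2-\bar\rho V.$$
Along trajectories, $\dot V=-\beta$ and $\dot Q=\mu Q-m\beta$. The equation for $\dot V$ also gives
$$Q=E+\Lambda,\qquad\Lambda:=-\ln(1-\beta)-\beta\ge\beta^2/2.$$
Note that $\Lambda\le\beta^2$ when $\beta\le\frac12$.

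Use $v=V-V(x_*)\in(0,v_L]$ as the independent variable, and from now on let primes on $E,Q,\Lambda$ denote $d/dv$. Since $Q$ is bounded, $Q(t)=m\int_0^\infty e^{-\mu s}\beta(t+s)\,ds$. We obtain
$$E'=\frac{f'(x)}{1-\beta}-\bar\rho,\qquad Q'=m-\frac{\mu Q}\beta,\qquad E(0)=0,\qquad0<Q\le\min\{mv,\,m/\mu\}.$$
It follows that $E\ge-\bar\rho v$, and hence $\beta\le\sqrt{2\rho_0v}$. Also,
$$E'\ge\bar\rho(\beta-4\theta)\qquad\text{on }(0,v_L].\tag{6.2}$$

We have $\ln f(L)-\ln f(x_*)=E(v_L)+\bar\rho v_L$ and $E\le m/\mu$. Moreover, $f(L)\ge\bar\rho(L-2)/2$ and $f(x_*)\le5\rho_0$ for small $\theta$. So it suffices to bound $v_L$ by a constant independent of $L$.

*Step 2: $E$ becomes positive.* Let $v_1$ correspond to $x=1+\theta^5$. Then $v_1\le\theta^5/\rho_0$ and $E(v_1)\le\theta^5$. Choose $v_2\le1/(8\rho_0)$, independent of $\theta$, with
$$(\mu+2\bar\rho)\sqrt{2\rho_0v_2}+2\mu\bar\rho\,v_2\le m/2.$$
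We may assume that $v_L>v_2$. On $[v_1,v_2]$ we have $\beta\le\frac12$ and $E'\le\bar\rho(2\beta-\theta)$. Hence, for small $\theta$,
$$E(\theta^3)\le K\theta^{9/2}-\bar\rho\,\theta^4<0.$$

As long as $\beta$ is nondecreasing on $[\theta^3,v]$, with $v\le v_2$, we have $E(v)\le2\bar\rho\beta(v)v$. In that case
$$\Lambda'=m-\frac{\mu(\Lambda+E)}\beta-E'\ge m-(\mu+2\bar\rho)\beta-2\mu\bar\rho v\ge\frac m2.$$
By continuity, $\beta$ increases on all of $[\theta^3,v_2]$, and $\beta^2\ge m(v-\theta^3)/2$ there. For small $\theta$, (6.2) then gives $E(v_2)\ge2E_0$, where $E_0>0$ does not depend on $\theta$.

*Step 3: $E$ grows linearly.* Put $\beta_0=\mu E_0/m$ and take $\theta\le\beta_0/8$. As long as $E\ge E_0$, we have $Q\ge E_0$, and so
$$Q'\le m(1-\beta_0/\beta)\le m(\beta/\beta_0-1).$$
With (6.2), this gives $E'\ge\bar\rho\beta_0\big(\frac12+Q'/m\big)$. Integrate from $v_2$, using $Q>0$, $Q(v_2)\le mv_2$ and $\bar\rho\beta_0v_2\le E_0/4$. The result is
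$$E(v)\ge\tfrac74E_0+\tfrac12\bar\rho\beta_0(v-v_2).$$
So $E\ge E_0$ persists up to $v_L$. Since $E\le m/\mu$, the number $v_L$ is bounded independently of $L$. This is impossible for large $L$. ∎

For the same $f$, Corollary 6.1 gives a convergent analytic equilibrium on an interval containing $L$ whenever the discount function is sufficiently close to a fixed $e^{-\rho s}$ with $\rho>0$.

## 7. Concluding Remarks

Under the hypotheses above, long horizons and fine partitions single out one stationary equilibrium, and in the models of Section 5 small noise singles out the same one. This equilibrium can also be computed. The map $\mathcal S$ is one step of policy iteration, so its iterates from $\bar\Psi$ converge geometrically to $\Psi_h$.

The results require analytic data and small $\varepsilon(h)$. The following questions remain open.

- For large $\varepsilon(h)$, Theorem 6.2 rules out a general existence theorem on prescribed sets. What happens to the equilibria of the multi-person games in that case?
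- The $\Pi$-equilibria are unique without any regularity assumption. Is $\Psi^*$ also unique among non-analytic finite-horizon equilibria?
- Does small noise select $\Psi_h$ in the Ramsey model, where (H4) fails?
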